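\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\def\ab{\bar\alpha}
\def\as{\alpha_S}
\def\half{\tfrac12}
\def\cF{{\cal F}}
\def\req#1{(\ref{#1})}

\begin{document}

\title{An Ordered Dipole Cascade with Exact Leading Small-$x$ Evolution
  for $W$ + jets Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dipole cascade for forward Drell--Yan production is presented. It is
ordered in virtuality, its dipoles split independently, and all its
probabilities are positive. When its resolution cutoff is removed it is
shown to give exactly the exclusive final states of the leading-log BFKL
ladder. The Sudakov form factors and splitting probabilities are
obtained in closed form for fixed coupling. All-order formulae are
derived for the rapidity distribution of the recoil against the $W$ and
for the transverse energy flow. For a given gluon density the former is
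the same as in ordered evolution, while the latter is not.
\end{abstract}

\section{Introduction}

A $W$ boson produced at large rapidity probes one of the colliding
hadrons at small $x$. The accompanying gluons should then follow BFKL
evolution \cite{BFKL}, in which the transverse momenta may go both up
and down along the parton chain. A conventional initial-state shower
\cite{Sjostrand} starts at the $W$ and works its way towards the hadron
with decreasing virtuality, and so it misses such chains.

L\"onnblad \cite{Lonnblad} addressed this by extending the Dipole
Cascade Model (DCM) \cite{DCM} to Drell--Yan events. A dipole cascade is
ordered in hardness, but it may place an emission anywhere in rapidity,
so that the finished chain is unordered. He found a weaker $W$--jet
rapidity correlation and a larger transverse energy flow than with a
conventional shower. The relation to BFKL was, however, only a
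qualitative one, and the radiation close to the remnants was controlled
by two adjustable parameters.

Since then, showers ordered in hardness have reached next-to-leading
logarithmic accuracy in hadron collisions \cite{NLL}, and disordered
emissions have been used to improve shower accuracy further
\cite{Disordered}. That work concerns soft and collinear logarithms.
Small-$x$ final states are instead generated by following the chain in
rapidity \cite{BFKLMC,HKT,DIPSY} or in angle \cite{Cascade}, or by
producing complete high-energy configurations which are afterwards
merged with a shower \cite{HEJ}. Closest to the present paper is the
Linked Dipole Chain model \cite{LDC}, where the local maxima of the
virtuality are interpreted as hard sub-collisions. That model
approximates the BFKL kernel, and it does not build the chain from the
hardest scale downwards. To my knowledge, no cascade of independent
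dipoles ordered in hardness has been shown to reproduce the BFKL ladder.

Such a cascade is constructed here. It starts from one dipole between
the $W$ system and the small-$x$ remnant, and it is ordered in the
virtuality of the exchanged gluons. The remnant suppression follows from
the gluon density, and the agreement with the ladder holds for the fully
exclusive distribution, to all orders in $\as\ln(1/x)$.

The mathematical tools are borrowed. Cutting a Markov path at its
maximum is a standard device in probability theory \cite{Split}. The
non-linear equation in section~\ref{secwgt} is that of the $H$-function
of Ambartsumian and Chandrasekhar \cite{Chandra}, and product solutions
of the kind found there are known for L\'evy processes
\cite{Kuznetsov}. Inclusive BFKL-type equations with momentum cutoffs
were solved in refs.~\cite{Cutoff}, and a kernel of product form was
exploited in the collinear model of ref.~\cite{CCS}.

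Section~\ref{secglu} defines the cascade and proves that it reproduces
the ladder. Its weights are calculated in section~\ref{secwgt}, and the
$W$ vertex is treated in section~\ref{seccmp}. Section~\ref{secres}
contains the predictions for the recoil and the energy flow, and
section~\ref{secsum} sums up what has and has not been achieved.

\section{Gluon Emission}
\label{secglu}

The ladder to be reproduced is first put in a suitable form. Momenta are
measured in units of $m_W$, and $\ab=N_c\as/\pi$. The small-$x$ hadron
is probed at $x_2=m_We^{-y_W}/\sqrt S=e^{-Y}$, and a gluon with rapidity
$y$ is said to be at the distance $t=y_W-y$, with $0<t<Y$. In
high-energy factorization \cite{CCH} the leading-log cross section is
$\int d^2q\,\hat\sigma(q)F(Y,q)/\pi$, where $\hat\sigma$ describes the
$W$ vertex and the unintegrated gluon density satisfies
\begin{equation}
  \frac{\partial F(Y,q)}{\partial Y}=\ab\int\frac{d^2k}{\pi k^2}
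  \Big[F(Y,q+k)-\Theta(|q|-|k|)F(Y,q)\Big].
  \label{bfkl}
\end{equation}
A power $(q^2)^{\gamma-1}$ is an eigenfunction with eigenvalue
$\ab\chi(\gamma)$, where
$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$.

The exchanged gluons will be called links. Counted from the $W$, they
have transverse momenta $q_0,q_1,\ldots$, and the emitted gluons have
$k_i=q_i-q_{i-1}$. In complex notation $q=e^{\kappa/2+i\phi}$, so that
$\kappa=\ln q^2$, and each emission is a step $(u,\theta)$ in
$(\kappa,\phi)$. For $\Psi=|q|F$, eq.~\req{bfkl} becomes
\begin{equation}
  \frac{\partial\Psi}{\partial Y}=\ab\chi(\half)\Psi+
  \ab\int\frac{du\,d\theta}{2\pi}\,
  \frac{\Psi(\kappa+u,\phi+\theta)-\Psi(\kappa,\phi)}
       {2\cosh(u/2)-2\cos\theta}.
  \label{sym}
\end{equation}
The exclusive ladder \cite{BFKLMC}, with no resolution cutoff, is
therefore the following distribution. The first link is flat in
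$\kappa_0$ and $\phi_0$. The steps form a Poisson process in $0<t<Y$,
with the density in eq.~\req{sym}. The event has the weight
\begin{equation}
  e^{\ab\chi(1/2)Y}\,v_W(\kappa_0)\,v_P(\kappa(Y)),\qquad
  v_W=|q|\hat\sigma(q),\quad v_P=|q|F(0,q).
  \label{ladder}
\end{equation}
The input $v_P$ is assumed to be positive, continuous and bounded by
$Ce^{\tau|\kappa|}$ for some $0<\tau<\half$. It is shown in
section~\ref{seccmp} that $v_W\geq0$ and that $v_We^{\tau|\kappa|}$ is
integrable.

The step density factorizes into $\ab K(u)p_u(\theta)$, where
\begin{equation}
  K(u)=\sum_{n=0}^\infty e^{-\rho_n|u|},\qquad
  p_u(\theta)=\frac1{2\pi}\,\frac{1-r^2}{1-2r\cos\theta+r^2},
  \label{labels}
\end{equation}
with $\rho_n=n+\half$ and $r=e^{-|u|/2}$. Since $p_u$ is normalized, the
azimuths can be drawn independently once the $\kappa_i$ are known. Since
every term in $K$ is positive, each gluon can be given a label $n$,
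which tells which term produced it.

Like any cascade, this one needs a resolution cutoff. Only the labels
$n<N$ are kept, and $\chi$ in eq.~\req{ladder} is replaced by
\begin{equation}
  \chi_N(\gamma)=\sum_{n<N}\left[\frac1{n+\gamma}+\frac1{n+1-\gamma}
  \right]-c_N,\qquad c_N=\sum_{n<N}\frac2{n+1}.
\end{equation}
This multiplies the emission density by $1-e^{-N|u|}$, and so removes
only steps which hardly change the virtuality.

The full ladder is recovered when $N\to\infty$. To see this, erase the
steps with $n\geq N$ from the Poisson process. The sum of $|u|+|\theta|$
over all steps has a finite mean. Its erased part therefore tends to
zero with probability one; the mean erased sum of $|u|$ is in fact at
most $2\ab Y/N$. The remaining $k_i$ are then multiplied by factors
which tend uniformly to one, and the summed $|k_i|$ of the erased gluons
tends to zero. Hence $\sum_i|k_i^{(N)}-k_i|\to0$, and the weight
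converges as well. For all $N$ the weight is below a constant times
$v_W(\kappa_0)\exp(\tau|\kappa_0|+\tau\sum|u_i|)$. This is integrable,
because
\[
  \big\langle e^{\tau\sum|u_i|}\big\rangle=
  \exp\Big[\ab Y\!\int du\,K(u)\big(e^{\tau|u|}-1\big)\Big]<\infty .
\]
By dominated convergence, the cross section converges for every bounded
observable which is almost everywhere continuous under such changes of
the $k_i$. This includes all infrared-safe jet rates.

For finite $N$ the Poisson probability and the exponential in
eq.~\req{ladder} combine into a simple product. A chain with $L$ gluons
at $t_1<\cdots<t_L$ has, per unit of $\prod d\kappa_i\prod dt_i$, the
weight
\begin{equation}
  v_W(\kappa_0)\prod_{i=1}^Lw_{n_i}(\kappa_i^>)\,v_{n_i}(\kappa_i^<)
  \prod_{i=0}^LG(\kappa_i,t_{i+1}-t_i)\;v_P(\kappa_L).
  \label{chain}
\end{equation}
Here $t_0=0$ and $t_{L+1}=Y$, while $\kappa_i^>$ and $\kappa_i^<$ belong
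to the higher and the lower of the two links meeting at gluon $i$, and
\begin{equation}
  w_n(\kappa)=\ab e^{-\rho_n\kappa},\qquad
  v_n(\kappa)=e^{\rho_n\kappa},\qquad
  G(\kappa,\ell)=e^{-\ab c_N\ell}.
  \label{wvG}
\end{equation}
The important point is that the lower link feels the higher one only
through the label. In the rest of this section $\ab$ in eq.~\req{wvG}
may be any bounded running coupling $\ab(\kappa)$, and the links may be
restricted to lie above an infrared cutoff.

\begin{figure}
  \setlength{\unitlength}{0.06mm}
  \begin{picture}(2000,740)(0,20)
    \put(100,150){\vector(1,0){1780}}
    \put(1915,150){\makebox(0,0){$t$}}
    \put(100,150){\vector(0,1){570}}
    \put(55,700){\makebox(0,0){$\kappa$}}
    \multiput(100,440)(50,0){33}{\line(1,0){25}}
    \put(100,330){\line(1,0){180}}  \put(280,330){\line(0,1){50}}
    \put(280,380){\line(1,0){170}}  \put(450,380){\line(0,1){240}}
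    \put(650,520){\line(0,1){100}}  \put(800,260){\line(0,1){260}}
    \put(800,260){\line(1,0){180}}  \put(980,260){\line(0,1){90}}
    \put(980,350){\line(1,0){220}}  \put(1200,350){\line(0,1){210}}
    \put(1380,320){\line(0,1){240}} \put(1380,320){\line(1,0){180}}
    \put(1560,220){\line(0,1){100}} \put(1560,220){\line(1,0){190}}
    \put(275,80){\makebox(0,0){$(W,l)$}}
    \put(1000,80){\makebox(0,0){$(m,m')$}}
    \put(1565,80){\makebox(0,0){$(n,P)$}}
    \linethickness{0.7mm}
    \put(450,620){\line(1,0){200}}  \put(650,520){\line(1,0){150}}
    \put(1200,560){\line(1,0){180}}
  \end{picture}
  \caption{\it A chain, with links drawn horizontally and gluons
    vertically. When the cascade has reached the dashed line, the thick
    links are known and three dipoles remain to be resolved.}
  \label{figchain}
\end{figure}

Suppose now that only the links above some scale $\kappa$ are known, as
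in fig.~\ref{figchain}. Each of the remaining rapidity intervals will be
called a dipole. A dipole $(a,b,T)$ has a length $T$ and two ends $a$
and $b$, each of which is $W$, $P$ or a gluon label. Its weight
$Z_{ab}(\kappa,T)$ is the sum of eq.~\req{chain} over all chains of
length $T$ with every link below $\kappa$, and with $v_a$ and $v_b$ as
end factors. The weights are finite, since $v_n$ cut off at $\kappa$
obeys the conditions imposed on both $v_W$ and $v_P$. The total cross
section is $Z_{WP}(\infty,Y)$.

Consider the highest link inside a dipole, which is unique apart from a
set of measure zero. On the side of $a$ it is either attached directly
to the end, or joined by a gluon to a chain of lower links of some
length $t$. These alternatives add up to
\begin{equation}
  H_a(\kappa,t)=v_a(\kappa)\,\delta(t)+
  \sum_{n<N}w_n(\kappa)\,Z_{an}(\kappa,t).
  \label{H}
\end{equation}
By eq.~\req{chain} the two sides are independent, so that
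\begin{equation}
  \frac{\partial Z_{ab}(\kappa,T)}{\partial\kappa}=
  \int_{t+t'\leq T}\!dt\,dt'\,
  H_a(\kappa,t)\,G(\kappa,T-t-t')\,H_b(\kappa,t').
  \label{evol}
\end{equation}
This is a closed system which, like the DGLAP equations, is solved
upwards in $\kappa$. It starts from $Z_{ab}=0$ at the lowest scale.

The cascade can now be defined. It begins with the dipole $(W,P,Y)$ at
$\kappa=\infty$. As $\kappa$ decreases, each dipole splits independently
of the others, with the probability
\begin{equation}
  dP=\frac{H_a(\kappa,t)\,G(\kappa,T-t-t')\,H_b(\kappa,t')}
          {Z_{ab}(\kappa,T)}\;d\kappa\,dt\,dt'.
  \label{rate}
\end{equation}
The splitting creates a link at $\kappa$, covering the interval from $t$
to $T-t'$. On each side, one term of eq.~\req{H} is chosen in proportion
to its size. The $\delta$-term attaches the link to the old end. The
term $n$ creates a gluon with label $n$ and leaves a new dipole,
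$(a,n,t)$ or $(n,b,t')$, which evolves on from $\kappa$. By
eq.~\req{evol}, the Sudakov form factor between two scales is
\begin{equation}
  \exp\Big(-\int_{\kappa'}^{\kappa}dP\Big)=
  \frac{Z_{ab}(\kappa',T)}{Z_{ab}(\kappa,T)}.
  \label{sud}
\end{equation}

The main result is the following. {\it For every $N$ the cascade ends
after finitely many splittings with probability one, and it produces
each chain with a probability equal to the weight \req{chain} divided by
the total cross section. For fixed coupling its final states thus
converge to those of the BFKL ladder as $N\to\infty$.}

To prove this, note first that a given chain has exactly one history,
since every dipole must split at its highest link. Take a dipole in this
history which is created at $\kappa_c$ and splits at $\kappa$. The
product of eqs.~\req{rate} and \req{sud} gives it the factor
\[
  \frac{X_a\,G\,X_b}{Z_{ab}(\kappa_c,T)},
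\]
where $X_a$ is either $v_a(\kappa)$ or $w_n(\kappa)Z_{an}(\kappa,t)$,
and similarly for $X_b$. Every $Z$ in a numerator belongs to a daughter
dipole created at $\kappa$, and it cancels the denominator of that
daughter. The only denominator left is $Z_{WP}(\infty,Y)$. In the
numerator there remain one $G$ for each link, $w_n$ at the higher and
$v_n$ at the lower link of each gluon, and $v_W$ and $v_P$. This is
eq.~\req{chain}. The probabilities of the finite chains then add up to
one, which shows that the cascade ends.

The same cancellation applies if the cascade is stopped at a scale
$\kappa=\ln\mu^2$. The links above $\mu$ thus depend on the physics at
lower scales only through the functions $Z_{ab}(\ln\mu^2,T)$. A gluon
which has not yet been created lies between two links below $\mu$, and
has $|k|<2\mu$.

It is instructive to compare eq.~\req{rate} with earlier models. Since
$v_0=|q|$, the weight $Z_{0P}(\ln\mu^2,T)$ is $\int^{\mu^2}dq^2F$ with
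all links restricted to lie below $\mu$. It is thus a gluon density
$xg(x,\mu^2)$ at $x=e^{-T}$. In a $(0,P)$ dipole, keep the $\delta$-term
in $H_0$ and the $n=0$ term in $H_P$, and let $G\to1$. With $z=e^{t'-T}$
this gives
\begin{equation}
  dP=\ab\,d\kappa\,\frac{dz}z\,
  \frac{(x/z)\,g(x/z,\mu^2)}{x\,g(x,\mu^2)},
\end{equation}
which is ordinary backward evolution \cite{Sjostrand} at small $z$. The
ratio of densities takes over the role of the adjustable remnant
suppression in ref.~\cite{Lonnblad}. The terms with a new dipole on
{\em both} sides are absent from a conventional shower. With label zero
on both sides they contain $\ab^2e^{-\kappa}d\kappa=\ab^2dq^2/q^4$, and
describe a Rutherford scattering within the chain.

The cascade can also be given the complete gluon splitting function
$P(z)$. For each downward step with label zero, multiply
eq.~\req{chain} by
\begin{equation}
  \frac{zP(z)}{2N_c}\,\Theta(z_m-z)\,
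  \exp\Big(-\int_{\kappa^<}^{\kappa^>}\!A\,d\kappa\Big),\qquad
  A=\frac{\as}{2\pi}\int_0^{z_m}\!dz\,zP(z),
  \label{full}
\end{equation}
where $z=e^{-\ell}$, $\ell$ is the length of the higher link, and
$z_m<1$. This factor is positive, bounded and of product form. It adds
one type of dipole end and modifies $G$ for the link next to it, and the
proof above is otherwise unchanged. The factor tends to one when
$\ab\to0$ at fixed $\ab\ell$, so the small-$x$ limit is preserved. For
fixed coupling, a density $e^{\omega Y}(q^2)^{\gamma-1}$ now reproduces
itself if
\[
  1=\frac{\as}{2\pi}\,
  \frac{\int_0^{z_m}dz\,z^{\omega+\ab c_N}P(z)}{\gamma+A}
  +\ab\,\frac{\chi_N(\gamma)+c_N-1/\gamma}{\omega+\ab c_N}.
\]
At fixed $\omega$ this gives
$\gamma=(\as/2\pi)\int_0^{z_m}dz\,(z^\omega-z)P(z)+{\cal O}(\as^2)$,
which for $z_m\to1$ is the leading-order DGLAP anomalous dimension of
the pure gluon theory. The factor \req{full} is not included below.

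\section{The Dipole Weights}
\label{secwgt}

From now on the coupling is fixed and there is no infrared cutoff.
Eq.~\req{evol} can then be solved. A tilde denotes the Laplace transform
in the rapidity length, so that $\tilde G=1/(\omega+\ab c_N)$. Take
$\omega>\ab\chi_N(\half)$, where the transforms for gluon ends converge,
since the chains are a subset of the unrestricted ones.

Apart from the end factors, the weights depend only on differences in
$\kappa$. There is therefore a positive measure $U$ on $\xi\geq0$, the
same for all ends, such that
\begin{equation}
  \tilde H_a(\kappa)=\int U(d\xi)\,v_a(\kappa-\xi).
  \label{U}
\end{equation}
Let $h(s)=\int U(d\xi)e^{-s\xi}$. An end with $v=e^{s\kappa}$, $s>0$,
has $\tilde H=h(s)e^{s\kappa}$. By eq.~\req{evol}, a dipole between this
end and a gluon $n$ has the weight
$\tilde Gh(s)h(\rho_n)e^{(s+\rho_n)\kappa}/(s+\rho_n)$. Inserting this
in eq.~\req{H} gives
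\begin{equation}
  \frac1{h(s)}=f(s)\equiv1-\ab\tilde G\sum_{n<N}\frac{h(\rho_n)}{s+\rho_n}.
  \label{Heq}
\end{equation}
Multiply $f(s)$ by $f(-s)$, and use $h(\rho_n)f(\rho_n)=1$ together with
\[
  \frac1{(\rho_m+s)(\rho_n-s)}=\frac1{\rho_m+\rho_n}
  \left[\frac1{\rho_m+s}+\frac1{\rho_n-s}\right].
\]
The unknown $h(\rho_n)$ drop out, leaving
\begin{equation}
  f(s)f(-s)=1-\ab\tilde G\sum_{n<N}\frac{2\rho_n}{\rho_n^2-s^2}
  =\tilde G\,\big[\omega-\ab\chi_N(\half-s)\big].
  \label{WH}
\end{equation}
The right-hand side has $2N$ simple zeros $\pm s_j$, with
$0<s_0<\rho_0<s_1<\cdots<s_{N-1}<\rho_{N-1}$. The numbers
$\gamma_j=\half-s_j$ solve $\omega=\ab\chi_N(\gamma_j)$, and they are
the anomalous dimensions of the leading and the higher twists.

It remains to decide which of the zeros belong to $f$. Since
$h(\rho_n)>0$, the function $f$ increases between its poles and has one
zero in each of the $N-1$ gaps. These must be $-s_1,\ldots,-s_{N-1}$.
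The last zero lies to the right of $-\rho_0$, and it is $-s_0$ rather
than $s_0$ if $f(0)>0$. Now $f(0)$ is continuous in $\omega$, it never
vanishes according to eq.~\req{WH}, and it tends to one at large
$\omega$. It is therefore positive, and
\begin{equation}
  h(s)=\prod_{j<N}\frac{s+\rho_j}{s+s_j}=1+\sum_{j<N}\frac{C_j}{s+s_j}.
  \label{hsol}
\end{equation}
The residues $C_j$ are positive because the poles and zeros alternate.
All ingredients of eq.~\req{rate} are now known:
\begin{align}
  \tilde H_a(\kappa)&=v_a(\kappa)+\sum_{j<N}C_j\int_0^\infty\!d\xi\,
  e^{-s_j\xi}\,v_a(\kappa-\xi),\nonumber\\
  \tilde Z_{ab}(\kappa)&=\tilde G\int_{-\infty}^\kappa\!d\kappa'\,
  \tilde H_a(\kappa')\tilde H_b(\kappa').
  \label{Zsol}
\end{align}
For the $W$ and $P$ ends, $\omega$ is taken large enough for the
integrals to converge.

For a dipole between two gluons the result is particularly simple,
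\begin{equation}
  \tilde Z_{mn}(\kappa)=e^{(m+n+1)\kappa}\,
  \frac{\tilde G\,h(\rho_m)h(\rho_n)}{m+n+1}.
  \label{Zmn}
\end{equation}
Its Sudakov form factor is exactly $(q'^2/q^2)^{m+n+1}$, whatever its
length, and the way it shares its rapidity between the daughters does
not depend on the scale. The exponent is of order one rather than $\as$
because a dipole always contains at least one link.

The return to rapidity space is straightforward. Iterating
eq.~\req{Heq} gives $h$ as a power series in $\ab\tilde G$, with
positive coefficients and a non-zero radius of convergence. Since
$\tilde G^k$ is the transform of $T^{k-1}e^{-\ab c_NT}/(k-1)!$, the
resulting series converges for all $T$. For $N=1$ the coefficients of
$h(\rho_0)$ are the Catalan numbers, and
$\ab Z_{00}=e^\kappa I_1(2\ab T)/T$.

The weights also have a finite limit when the cutoff is removed. The
function $\ln h$ is analytic in the right half plane and vanishes at
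infinity, and its real part on the imaginary axis is fixed by
eq.~\req{WH}. The Poisson formula gives
\begin{equation}
  \tilde G^{1/2}h(s)=\exp\left\{-\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,
  \frac{s}{s^2+\nu^2}\ln\big[\omega-\ab\chi_N(\half+i\nu)\big]\right\}.
\end{equation}
For $\omega>\ab\chi(\half)$ the argument of the logarithm lies between
$\omega-\ab\chi(\half)$ and $\omega+\ab\chi(\half)-\ab\chi(\half+i\nu)$
for all $N$. The limit of eq.~\req{Zmn} is therefore obtained simply by
replacing $\chi_N$ with $\chi$ in this integral.

\section{The Compton Diagrams}
\label{seccmp}

At leading logarithmic accuracy the $W$ is radiated by a quark from the
large-$x$ hadron, which absorbs the link $q=q_0$. Both Compton diagrams
contribute, and the $t$-channel one includes the annihilation with a sea
antiquark. Let the $W$ have the transverse momentum $p$ and take a
fraction $z$ of the momentum of the quark. Define $p'=p-zq$,
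$\epsilon^2=1-z$, $D=p^2+\epsilon^2$ and $D'=p'^2+\epsilon^2$. For
massless quarks the known off-shell matrix element
\cite{Impact}, summed over polarizations, is proportional to
\begin{equation}
  M=\frac1{zq^2}\left\{\big[1+(1-z)^2\big]
  \Big(\frac pD-\frac{p'}{D'}\Big)^2+
  2(1-z)\epsilon^2\Big(\frac1D-\frac1{D'}\Big)^2\right\}.
  \label{ME}
\end{equation}
Up to a constant, which cancels in the cascade,
$\hat\sigma=\int_{x_1}^1dz\,Q(x_1/z)\int d^2p\,M/\pi$. Here $x_1$ is the
momentum fraction of the $W$, and $Q(x)$ is the sum of the quark and
antiquark densities $xf(x)$, weighted with their couplings and assumed
to be bounded.

The $W$ needs no separate recoil prescription. When a link is attached
to the $W$ end, $z$ and $p$ are drawn from $Q(x_1/z)M$, which is
positive, and the outgoing quark gets the transverse momentum $q_0-p$.
This need not happen in the first splitting, so events with jets harder
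than the $W$ are included.

Using $2p\cdot p'=D+D'-2\epsilon^2-z^2q^2$, eq.~\req{ME} can be written
\begin{equation}
  M=z\left\{\frac{1+(1-z)^2}{DD'}-\frac{\epsilon^2}{q^2}
  \Big(\frac1D-\frac1{D'}\Big)^2\right\}.
\end{equation}
For $q\to0$ the Mandelstam variables are $\hat s=D/[z(1-z)]$,
$\hat t=-D/z$ and $\hat u=-p^2/(1-z)$, and the azimuthal average is
\[
  M\to\frac z{D^2}\left[1+(1-z)^2-\frac{2z^2\epsilon^2p^2}{D^2}\right]
  =-\frac{z(1-z)}{D^2}\;
  \frac{\hat s^2+\hat t^2+2m_W^2\hat u}{\hat s\hat t}.
\]
Apart from the flux and phase space factor, this is the ${\cal O}(\as)$
Compton matrix element used for the first emission in
ref.~\cite{Lonnblad}.

With a Feynman parameter $\zeta$ the $p$ integral becomes
\[
  \int\frac{d^2p}\pi M=z\int_0^1d\zeta\,
  \frac{1+(1-z)^2-2z^2\zeta(1-\zeta)}{\epsilon^2+z^2\zeta(1-\zeta)q^2},
\]
and the Mellin transform
$\Phi(\gamma)=\int dq^2(q^2)^{\gamma-1}\hat\sigma$ is
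\begin{align}
  \Phi(\gamma)=\frac{\pi}{\sin\pi\gamma}\,
  \frac{\Gamma(1-\gamma)^2}{\Gamma(2-2\gamma)}
  \int_{x_1}^1&dz\,Q(x_1/z)\,z^{1-2\gamma}(1-z)^{\gamma-1}\nonumber\\
  &\times\left[1+(1-z)^2-z^2\frac{1-\gamma}{3-2\gamma}\right].
  \label{Phi}
\end{align}
This is finite for $0<\gamma<1$. Since
$\Phi(\gamma)=\int d\kappa\,v_We^{(\gamma-1/2)\kappa}$, the
integrability required in section~\ref{secglu} follows.

\section{Results and Predictions}
\label{secres}

The two effects found by simulation in ref.~\cite{Lonnblad} can now be
studied analytically. Unless otherwise stated, $N\to\infty$ and averages
are taken at fixed $q_0$. Special attention is given to the scaling
density
\begin{equation}
  F(Y,q)\propto e^{\lambda Y}(q^2)^{\gamma-1},\qquad
  \lambda=\ab\chi(\gamma),\qquad0<\gamma<\half,
  \label{scal}
\end{equation}
which corresponds to $xg\propto x^{-\lambda}(\mu^2)^\gamma$.

The rapidity correlation will be measured by asking where the transverse
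momentum of the $W$ system is balanced. Observables of this kind were
proposed in refs.~\cite{Transfer,Balance}, and ref.~\cite{Transfer}
anticipated a relation to the BFKL eigenvalues. Let $q(\Delta)$ be the
link at the distance $\Delta\leq Y$, and write
$\langle q(\Delta)\rangle=R(\Delta)q_0$. The gluons within $\Delta$ of
the $W$ then balance, on average, the fraction $1-R(\Delta)$ of $q_0$.

According to eq.~\req{labels}, the mean of $e^{i\theta}$ in a step is
$e^{-|u|/2}$. A step therefore multiplies the mean of $q$ by
$e^{u/2}e^{-|u|/2}=\min(1,e^u)$. For $u<0$ this is also the probability
that the label is not zero. Hence $R(\Delta)$ {\it is the probability
that no downward step with label zero occurs within $\Delta$.} In
particular it is positive and decreasing for every input.

Acting on $\cF=q^2F$, these steps give the operator $\ab{\cal I}$, where
${\cal I}\cF=\int^\kappa d\kappa'\cF$. It is a convolution in $\kappa$
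and commutes with the BFKL kernel. Forbidding the steps in an interval
$\Delta$ thus replaces $\cF(Y)$ by $e^{-\ab\Delta{\cal I}}\cF(Y)$.
Summing the exponential series gives
\begin{equation}
  R(\Delta)=1-\int_0^\infty\!d\xi\,\sqrt{\frac{\ab\Delta}\xi}\,
  J_1\big(2\sqrt{\ab\Delta\xi}\big)\,
  \frac{\cF(Y,\kappa_0-\xi)}{\cF(Y,\kappa_0)}.
  \label{R}
\end{equation}
Only the scale dependence of the gluon density at $x_2$ enters.

In a strongly ordered chain, on the other hand,
$\partial\cF/\partial Y=\ab{\cal I}\cF$ and the first gluon takes all
the recoil. Then $R=\cF(Y-\Delta)/\cF(Y)$, which is again eq.~\req{R}.
{\it For a given gluon density at $x_2$, ordered and BFKL evolution thus
give exactly the same mean recoil profile.}

For the density \req{scal} one finds $R=e^{-\ab\Delta/\gamma}$. If what
is left at $t=Y$ is assigned to the remnant, the mean rapidity of the
recoil satisfies
\begin{equation}
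  \langle y\rangle=y_W-\frac\gamma\ab\big(1-e^{-\ab Y/\gamma}\big),
  \qquad
  \frac{d\langle y\rangle}{dy_W}=1-e^{-\ab Y/\gamma}.
\end{equation}
The recoil is dragged away from the $W$, as in ref.~\cite{Lonnblad}, but
on average by less than $1/(2\ab)$. This measure differs from the
single-jet selection used there. It shows, however, that a weak
correlation is not in itself evidence for unordered evolution.

The chains are nevertheless far from ordered, as is seen from the
highest virtuality $q_{\max}^2$, which is the scale of the first
splitting. Take any finite $N$, with $\lambda=\ab\chi_N(\gamma)$, and
put $s_*=\half-\gamma$. By eqs.~\req{U} and \req{Zsol}, the transformed
weight for $q_{\max}^2=q_0^2e^\xi$ is
$U(d\xi)\tilde Gh(-s_*)e^{-s_*(\kappa_0+\xi)}$ when $\omega>\lambda$.
Eq.~\req{WH} gives $\tilde Gh(s_*)h(-s_*)=1/(\omega-\lambda)$, so that
for $s>0$
\[
  \int_0^\infty dY\,e^{-(\omega-\lambda)Y}
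  \big\langle(q_0^2/q_{\max}^2)^s\big\rangle
  =\frac1{\omega-\lambda}\,\frac{h(s_*+s)}{h(s_*)}.
\]
With this input the normalized steps form a Poisson process which does
not depend on $Y$. The average is therefore monotonic in $Y$, and its
limit is the residue at $\omega=\lambda$,
\begin{equation}
  \lim_{Y\to\infty}\big\langle(q_0^2/q_{\max}^2)^s\big\rangle=
  \prod_{j<N}\frac{1+s/(j+1-\gamma)}{1+s/(1-\gamma-\gamma_j)},
\end{equation}
where $\gamma_0=\gamma$. The leading pole shows that the probability of
a link above $\mu$ falls only as $(q_0^2/\mu^2)^{1-2\gamma}$. In a
conventional shower there is no link above $q_0$.

This does show up in the transverse energy flow, whose BFKL expression
was studied for deep inelastic scattering in ref.~\cite{KMS}. For the
density \req{scal} it can be evaluated exactly. Given the link $q$, the
density of gluons is $\ab\,d^2k\,F(q+k)/[\pi k^2F(q)]$. Weighting with
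$|k|$ gives $\ab V(\gamma)|q|$, where the standard two-dimensional
one-loop integral is
\[
  V(\gamma)=|q|^{1-2\gamma}\int\frac{d^2k}{\pi|k|}\,|q+k|^{2\gamma-2}
  =\frac{\Gamma(\gamma)\,\Gamma(\half-\gamma)}
        {\Gamma(1-\gamma)\,\Gamma(\half+\gamma)}.
\]
The product $|q|F$ is again an eigenfunction, with $\gamma+\half$ in
place of $\gamma$, and it is evolved over the distance $\Delta$ with the
corresponding eigenvalue. After averaging over $q_0$ with
eq.~\req{Phi}, the flow carried by the gluons is
\begin{equation}
  \frac{dE_\perp}{dy}=\ab\,m_W\,V(\gamma)\,
  \frac{\Phi(\gamma+\half)}{\Phi(\gamma)}\,
  \exp\Big\{\ab\big[\chi(\gamma+\half)-\chi(\gamma)\big](y_W-y)\Big\}.
  \label{ET}
\end{equation}
The factor $m_W\Phi(\gamma+\half)/\Phi(\gamma)$ is the mean transverse
momentum of the $W$ and quark together, and it contains all dependence
on the large-$x$ hadron.

Since $\chi(\gamma+\half)=\chi(\half-\gamma)$, and $\chi$ decreases
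between $0$ and $\half$, the exponent changes sign at $\gamma=\frac14$,
where $\lambda=6\ab\ln2$. {\it The flow grows with the distance from the
$W$ if $\gamma>\frac14$, is flat if $\gamma=\frac14$, and falls if
$\gamma<\frac14$.} In a strongly ordered chain $\chi$ is replaced by
$1/\gamma$, and the flow always falls. In ref.~\cite{Lonnblad} the flow
in a fixed rapidity interval was found to be roughly independent of
$y_W$ in the DCM, and to decrease in the conventional shower. Once the
mean transverse momentum has been divided out, eq.~\req{ET} shows that
the ladder has the former behaviour only for $\gamma$ close to
$\frac14$.

\section{Conclusions}
\label{secsum}

A cascade of independent dipoles, strictly ordered in virtuality, can
reproduce the leading-log BFKL final state in forward $W$ production
exactly. This turns the similarity noted in ref.~\cite{Lonnblad} into an
identity for a suitably modified cascade, with no adjustable remnant
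suppression and with the off-shell Compton matrix element at every
multiplicity. At any resolution the construction also works with a
running coupling and with the full gluon splitting function. Of the two
observables considered, the energy flow distinguishes BFKL from ordered
evolution, while the mean recoil profile does not.

The result has clear limits. The ordering variable is the virtuality of
the links, so a soft gluon between two hard links is produced earlier
than it would be in the DCM. The closed formulae and the limit
$N\to\infty$ have been derived for fixed coupling. Next-to-leading BFKL
corrections, which are known to be large, are missing. So are
final-state radiation, the Sudakov logarithms at small $W$ transverse
momentum, and gluon emission from the annihilation diagrams. For central
$W$ production the cascade therefore does not replace the showers of
refs.~\cite{Lonnblad,NLL}. It has not been implemented in a program or
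compared with data.

Since only $v_W$ refers to the process, the same cascade applies to
other probes of a small-$x$ gluon, provided that their impact factors
are positive and satisfy the same integrability condition.

\end{document}
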